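\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal F}
\newcommand{\Tang}{\operatorname{Tang}}
\newcommand{\VII}{\mathrm{VII}}
\newcommand{\VIIp}{\mathrm{VII}_0^{+}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}

\begin{document}

\title[Class VII surfaces with two foliations are Kato]
{Class VII surfaces with $b_2>0$ and two foliations are Kato: a short proof}
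\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurnosov and Spicer showed that a minimal class $\VII$ surface with $b_2=3$ and two distinct singular holomorphic foliations has a global spherical shell. We give a short proof, valid for every $b_2>0$. Serre duality and the definiteness of the intersection form show that the canonical class is a linear combination of curves, so that Dloussky's anticanonical criterion \cite{Dlo06} applies. The argument needs neither Teleman's cycle theorem nor any study of the singular points of the foliations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Enriques-Kodaira classification, \emph{class $\VII$} consists of the compact complex surfaces $S$ with $b_1(S)=1$ and $\kappa(S)=-\infty$. The notation $S\in\VIIp$ means that $S$ is also minimal and has $b_2(S)>0$. The classification of these surfaces turns on the following notion.

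\begin{definition}[Kato \cite{Kat78}]
An open subset of $S$ is a \emph{global spherical shell} (GSS) if its complement is connected and it is biholomorphic to a neighbourhood of $S^3$ in $\CC^2\setminus\{0\}$. The members of $\VIIp$ which have a GSS are called \emph{Kato surfaces}.
\end{definition}

The GSS conjecture asserts that all surfaces in $\VIIp$ are Kato. Two sufficient conditions have been known for twenty years: the presence of $b_2$ rational curves, by Dloussky-Oeljeklaus-Toma \cite{DOT03}, and the presence of a numerically $m$-anticanonical divisor, by Dloussky \cite{Dlo06}. The difficulty in applying them is to find the curves.

For foliated surfaces, Brunella \cite{Bru11} settled the case $b_2=2$. Kurnosov-Spicer \cite[Thm.~1.3]{KS26} settled the case of $b_2=3$ and two foliations. They start from the cycle of rational curves that Teleman obtains by gauge theory \cite{Tel18}, and reduce to three configurations of curves and two numerical types of foliation. They then exclude each combination, using the Camacho-Sad and Baum-Bott formulas, the tangency divisor, and criteria involving twisted $1$-forms \cite{AD23,Dlo24}. More recently, a proof of the whole GSS conjecture was announced by OpenAI \cite{Ope26}, and Li \cite{Li26} has given a detailed account of about seventy pages. It constructs $b_2$ rational curves by weighted index theory on the infinite cyclic cover and ends with \cite{DOT03}.

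The purpose of this note is a short proof of the theorem of Kurnosov and Spicer which is independent of both arguments (see Table~\ref{tab:routes}). The value of $b_2$ plays no role in it.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
reference & hypothesis & main tools & GSS criteria\\
\midrule
\cite{KS26} & $b_2=3$, two foliations & Teleman's cycle, indices, cases & \cite{DOT03,AD23,Dlo24}\\
\cite{Ope26,Li26} & $b_2>0$ & analysis on the cyclic cover & \cite{Eno81,DOT03}\\
this note & $b_2>0$, two foliations & Serre duality & \cite{Dlo06}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Three routes to the theorem of Kurnosov and Spicer.}
\label{tab:routes}
\end{table}

\begin{theorem}\label{thm:main}
Every surface $S\in\VIIp$ with two distinct singular holomorphic foliations is a Kato surface.
\end{theorem}

The case $b_2=3$ is \cite[Thm.~1.3]{KS26}, and the case of arbitrary $b_2\ge2$ was posed there as Conjecture~4.4. The known count of foliations on Kato surfaces \cite{DO99,OTZ01} then gives a more precise conclusion.

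\begin{corollary}\label{cor:main}
A surface in $\VIIp$ has at most two singular holomorphic foliations. If it has two, it is an Inoue-Hirzebruch surface.
\end{corollary}

Here is the plan of the proof. By Dloussky's criterion it is enough to write the class of $K_S$ as a combination of curves. A non-zero meromorphic $2$-form would do this at once, so suppose that there is none.

\smallskip
\emph{(1) One foliation (\S\ref{ss:V}).} A foliation $\FF$ determines a subspace $V_\FF\subset H^2(S,\CC)$, which records the line bundles having a holomorphic connection along $\FF$. It contains the class of the normal bundle $N_\FF$, and Serre duality gives $V_\FF^\perp\subset V_\FF$.

\smallskip
\emph{(2) Two foliations (\S\ref{ss:common}).} Connections along $\FF_1$ and $\FF_2$ combine into a meromorphic connection. Its curvature is a meromorphic $2$-form, hence zero. It follows that $V_{\FF_1}\cap V_{\FF_2}$ is spanned by the curves invariant under both foliations.

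\smallskip
\emph{(3) The normal bundles (\S\ref{ss:normal}).} By (1) and (2), the component of $N_{\FF_j}$ orthogonal to these curves has square zero, so it vanishes by definiteness. As $K_S+N_{\FF_1}+N_{\FF_2}$ is the class of the tangency divisor, $K_S$ is a combination of curves.

\smallskip
\textbf{Sources of the ideas}. The closest earlier argument is in \cite{Dlo06}, where Dloussky recovers from his criterion the theorem of Oeljeklaus-Toma-Zaffran \cite{OTZ01} on two vector fields twisted by \emph{flat} line bundles. In that situation the wedge product of the fields is already a twisted anticanonical section. The tangency divisor is also central in \cite{KS26}. The connection on $N_\FF$ is Bott's (see \cite{BB70,Bru00}); compare Beauville's use of Atiyah classes for split tangent bundles \cite{Bea00}. The cocycle computation for invariant curves is the one behind the Jouanolou-Ghys theorem \cite{Ghy00}. The facts on poles and residues of flat connections used in step (2) are familiar from transversely affine foliations \cite{CP14}; see also \cite[Prop.~4.14]{Faz25}. The contribution of this note is to combine these tools with the inclusion $V_\FF^\perp\subset V_\FF$. We prove the facts about foliations that enter Theorem~\ref{thm:main}.

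\section{Class $\VII$ surfaces and a GSS criterion}\label{sec:classVII}

This section contains the background on surfaces. Foliations do not appear in it.

\subsection{Basic invariants}\label{ss:def}

We use the following classical facts.

\begin{proposition}[{\cite[Ch.~IV, \S2]{BHPV}}]\label{prop:invariants}
On a class $\VII$ surface $S$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $H^2(S,\Oo_S)=0$, and $H^1(S,\CC)\to H^1(S,\Oo_S)$ is onto;
\item $\dim H^1(S,\Omega^1_S)=b_2(S)$;
\item the intersection form on $H^2(S,\RR)$ is negative definite.
\end{enumerate}
\end{proposition}

By (i) and the exponential sequence, every element of $H^2(S,\ZZ)$ is the Chern class of a line bundle, and a line bundle with $c_1=0$ is \emph{flat}, i.e.\ it can be given by constant transition functions.

Put $H:=H^1(S,\Omega^1_S)$, with the symmetric $\CC$-bilinear form $x\cdot y=\int_Sx\wedge y$. For a line bundle $L$ with transition functions $g_{ab}$ on a cover $(U_a)$, let $[L]\in H$ be the class of the cocycle $\frac1{2\pi i}\,d\log g_{ab}$. For a divisor $D$ put $[D]:=[\Oo_S(D)]$. Up to a universal sign $[L]$ is the Dolbeault class of a Chern form of $L$, so $[L]\cdot[L']$ is the intersection number $L\cdot L'$.

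Choose line bundles $L_1,\dots,L_n$ whose Chern classes form a basis of $H^2(S,\CC)$. Their intersection matrix is invertible, so by (ii) the $[L_k]$ form a basis of $H$. For any $L$, the classes $c_1(L)$ and $[L]$ have the same coordinates in these bases, since both sets of coordinates are determined by the numbers $L\cdot L_k$. We therefore identify
\[
H=H^2(S,\CC),\qquad [L]=c_1(L),
\]
and call a class \emph{real} if it lies in $H^2(S,\RR)$. If $g^k_{ab}$ are transition functions of $L_k$, then a class $x=\sum_kx_k[L_k]$ is represented by the cocycle of \emph{closed} holomorphic $1$-forms
\begin{equation}\label{eq:cocycle}
\alpha_{ab}=\frac1{2\pi i}\sum_k x_k\,d\log g^k_{ab}.
\end{equation}

The next lemma is a weak form of the residue theorem.

\begin{lemma}\label{lem:residue}
Let $x$ and $\alpha_{ab}$ be as in \eqref{eq:cocycle}, and let $D\subset S$ be a compact curve, possibly reducible or empty. Suppose that $\alpha_{ab}=\theta_a-\theta_b$ outside $D$, where $\theta_a$ is a closed holomorphic $1$-form on $U_a\setminus D$. Then $x$ is a linear combination of the classes of the components of $D$.
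\end{lemma}

\begin{proof}
Consider the connecting map $H^1(S,d\Oo_S)\to H^2(S,\CC)$ of the sequence $0\to\CC\to\Oo_S\to d\Oo_S\to0$. Comparison with the exponential sequence shows that it sends $(\frac1{2\pi i}d\log g^k_{ab})$ to $c_1(L_k)$, and hence $(\alpha_{ab})$ to $x$. On $S\setminus D$ the cocycle $(\alpha_{ab})$ is a coboundary in $d\Oo_S$, so $x$ restricts to zero in $H^2(S\setminus D,\CC)$. Thus $x$ comes from $H^2(S,S\setminus D;\CC)\cong H_2(D,\CC)$, which is spanned by the components of $D$.
\end{proof}

\subsection{Kato criterion}\label{ss:criterion}

The following theorem is the only result beyond textbook material that we quote in proving Theorem~\ref{thm:main}.

\begin{theorem}[Dloussky, \cite{Dlo06}]\label{thm:dlo}
Let $S\in\VIIp$. If $H^0(S,K_S^{-m}\otimes F)\ne0$ for some integer $m\ge1$ and some flat line bundle $F$, then $S$ is a Kato surface.
\end{theorem}

By minimality, the signs of the coefficients of the divisor need not be checked.

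\begin{lemma}\label{lem:criterion}
Let $S\in\VIIp$. If $[K_S]$ is a complex linear combination of classes of curves, then $S$ is a Kato surface.
\end{lemma}

\begin{proof}
All the classes involved are rational, so the coefficients can be chosen rational. Hence $m[K_S]=[P]-[Q]$ with $m\ge1$ and with $P,Q\ge0$ divisors without common components.

An irreducible curve $C$ with $K_S\cdot C<0$ would have $[C]\neq0$, hence $C^2<0$, and would be a $(-1)$-curve by adjunction. As $S$ is minimal, there is no such curve. Therefore
\[
0\le mK_S\cdot P=P^2-P\cdot Q\le P^2 ,
\]
and $[P]=0$ by definiteness. So $F:=K_S^{m}\otimes\Oo_S(Q)$ has torsion Chern class. After multiplying $m$ and $Q$ by its order, $F$ is flat. Theorem~\ref{thm:dlo} now applies to $K_S^{-m}\otimes F=\Oo_S(Q)$.
\end{proof}

\section{Foliations on class $\VII$ surfaces}\label{sec:fol}

In this section $S$ is a class $\VII$ surface. We attach a subspace of $H$ to each foliation on $S$.

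\subsection{Definitions}

We describe foliations by $1$-forms, as in \cite{Bru00}.

\begin{definition}
A (singular holomorphic) \emph{foliation} $\FF$ is given by a line bundle $N_\FF$, its \emph{normal bundle}, and a section $\omega\in H^0(S,\Omega^1_S\otimes N_\FF)$ with isolated zeros. Two such sections give the same foliation when they have the same kernel in the tangent sheaf. An irreducible curve $C$ is \emph{$\FF$-invariant} if $\frac{df}f\wedge\omega$ is holomorphic for every reduced local equation $f$ of $C$.
\end{definition}

Invariance says that $\omega$ pulls back to zero on the smooth part of $C$. So a curve which is not invariant is transverse to $\FF$ at its general point.

\subsection{The subspace of a foliation}\label{ss:V}

\begin{definition}
For a foliation $\FF$ given by $\omega$, set
\[
V_\FF:=\ker\Big(H=H^1(S,\Omega^1_S)\xrightarrow{\ \wedge\,\omega\ }H^1(S,K_S\otimes N_\FF)\Big).
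\]
\end{definition}

\begin{lemma}\label{lem:V}
The subspace $V_\FF$ contains
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item the class $[N_\FF]$;
\item the class of every $\FF$-invariant curve;
\item its own orthogonal $V_\FF^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In local frames of $N_\FF$, the section $\omega$ is a collection of $1$-forms with $\omega_a=g_{ab}\,\omega_b$. Differentiating gives
\[
d\log g_{ab}\wedge\omega_a=d\omega_a-g_{ab}\,d\omega_b .
\]
So $(d\log g_{ab}\wedge\omega)$ is the coboundary of the cochain $(d\omega_a)$ of $K_S\otimes N_\FF$.

(ii) If $f_a$ are reduced local equations of an invariant curve, then $(d\log(f_a/f_b)\wedge\omega)$ is the coboundary of the holomorphic cochain $(\frac{df_a}{f_a}\wedge\omega)$.

(iii) By Serre duality, the transpose of the map defining $V_\FF$ is
\[
H^1(S,N_\FF^{-1})\longrightarrow H,\qquad \beta\longmapsto\omega\wedge\beta,
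\]
because $\int_S(x\wedge\omega)\wedge\beta=\int_Sx\wedge(\omega\wedge\beta)$. Hence $V_\FF^\perp$ consists of the classes $\omega\wedge\beta$. These lie in $V_\FF$, since $\omega\wedge\omega=0$.
\end{proof}

\subsection{Tangency divisor}

Let $\FF_1\ne\FF_2$ be foliations given by $\omega_1,\omega_2$, with normal bundles $N_1,N_2$. Then $\omega_1\wedge\omega_2$ is a non-zero section of $K_S\otimes N_1\otimes N_2$. Its divisor $\Tang(\FF_1,\FF_2)\ge0$ satisfies
\begin{equation}\label{eq:tang}
[K_S]=[\Tang(\FF_1,\FF_2)]-[N_1]-[N_2].
\end{equation}

\section{Main Theorem}\label{sec:theorem}

Fix two distinct foliations $\FF_1,\FF_2$ on a class $\VII$ surface $S$, with $\omega_j$ and $N_j$ as above. Write $V_j:=V_{\FF_j}$, and let $A\subset H$ be the complex span of the classes of the curves that are invariant under both foliations.

\subsection{Common invariant curves}\label{ss:common}

\begin{proposition}\label{prop:common}
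If $S$ has no non-zero meromorphic $2$-form, then $V_1\cap V_2=A$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:V}(ii) gives $A\subset V_1\cap V_2$. Conversely, let $x\in V_1\cap V_2$, and represent it by the closed forms $\alpha_{ab}$ of \eqref{eq:cocycle}. By the definition of $V_j$, there are holomorphic sections $\sigma_{j,a}$ of $K_S\otimes N_j$ over $U_a$ with
\[
\alpha_{ab}\wedge\omega_j=\sigma_{j,a}-\sigma_{j,b}\qquad(j=1,2).
\]
On $U_a$ consider the meromorphic $1$-form
\[
\theta_a:=\frac{\sigma_{2,a}}{\omega_1\wedge\omega_2}\,\omega_1-\frac{\sigma_{1,a}}{\omega_1\wedge\omega_2}\,\omega_2,
\qquad\text{which satisfies}\qquad \theta_a\wedge\omega_j=\sigma_{j,a}.
\]
A meromorphic $1$-form is determined by its products with $\omega_1$ and $\omega_2$, so
\[
\theta_a-\theta_b=\alpha_{ab}.
\]
Since $\alpha_{ab}$ is closed, the $d\theta_a$ glue to a meromorphic $2$-form on $S$. By hypothesis it is zero, so each $\theta_a$ is closed. Since $\alpha_{ab}$ is holomorphic, the polar sets of the $\theta_a$ glue to a compact curve $D$, possibly empty. By Lemma~\ref{lem:residue}, $x$ is a combination of the components of $D$.

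It remains to see that these components are invariant. Suppose that one of them is not $\FF_j$-invariant. Near its general point, choose coordinates $(z,w)$ and a frame of $N_j$ such that $D=\{z=0\}$ and $\omega_j=dw$. Write $\theta_a=p\,dz+q\,dw$. The function $p$ is holomorphic, because $p\,dz\wedge dw=\sigma_{j,a}$. As $\theta_a$ is closed, $\partial_zq=\partial_wp$ is holomorphic too. A pole of $q$ along $\{z=0\}$ would give a pole of $\partial_zq$, so $q$ is holomorphic. Thus $\theta_a$ has no pole there, contrary to the definition of $D$.
\end{proof}

\subsection{The normal bundles}\label{ss:normal}

\begin{proposition}\label{prop:normal}
If $V_1\cap V_2=A$, then $[N_1]$ and $[N_2]$ belong to $A$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $N_1$. The space $A$ is spanned by real classes, and the form is definite on $H^2(S,\RR)$. So we can write $[N_1]=u+y$ with $u\in A$ and with $y\in A^\perp$ real. Both $[N_1]$ and $u$ lie in $V_1$, by Lemma~\ref{lem:V}(i) and (ii), so $y\in V_1$. Since
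\[
A^\perp=(V_1\cap V_2)^\perp=V_1^\perp+V_2^\perp ,
\]
we have $y=y_1+y_2$ with $y_j\in V_j^\perp$. By Lemma~\ref{lem:V}(iii), $y_j\in V_j$. Hence $y_2=y-y_1$ lies in $V_1\cap V_2=A$.

Now $y\cdot y_1=0$ because $y\in V_1$, and $y\cdot y_2=0$ because $y\in A^\perp$. So $y\cdot y=0$. As $y$ is real, $y=0$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ has a non-zero meromorphic $2$-form, then $[K_S]$ is the class of its divisor. If it has none, then $[N_1],[N_2]\in A$ by Propositions~\ref{prop:common} and~\ref{prop:normal}, and \eqref{eq:tang} expresses $[K_S]$ as a combination of curves. In both cases $S$ is Kato by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A surface in $\VIIp$ with at least two foliations is Kato by Theorem~\ref{thm:main}. A Kato surface has at most two foliations, and it has two only if it is an Inoue-Hirzebruch surface (\cite[Thm.~5.5]{DO99}, \cite{OTZ01}).
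\end{proof}

\begin{remark}
For $b_2=3$, quoting Theorem~\ref{thm:dlo} assumes no more than \cite{KS26} establishes before using any foliation. Indeed, their Proposition~4.1 lists the possible curves on a non-Kato surface with $b_2=3$, in coordinates $(x_0,x_1,x_2)$ in which $[K_S]=(1,1,1)$. Each configuration lies in one of the planes $x_0-x_1+x_2=0$ and $x_1+x_2=0$, and neither plane contains $[K_S]$. So that proposition already implies Lemma~\ref{lem:criterion} for $b_2=3$. The whole analysis of foliations in \cite{KS26} is replaced here by Lemma~\ref{lem:V}, formula \eqref{eq:tang} and Propositions~\ref{prop:common} and~\ref{prop:normal}.
\end{remark}

\end{document}
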